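\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Graph Dirichlet energies and graph Laplacians on arbitrary unions of
manifolds at the optimal bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify the $\Gamma$-limit of the normalized graph Dirichlet energy for
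samples from any finite union of compact Lipschitz manifolds. The dimensions
may differ, and nothing is assumed about how the manifolds meet. In the limit,
manifolds of equal dimension are glued along their intersection up to a set of
zero capacity, and each manifold acquires a Dirichlet condition where it meets
one of lower dimension. If the largest dimension is $d\ge2$, then
$\Gamma$-convergence holds almost surely if and only if the bandwidth satisfies
$n\eps_n^d\to\infty$. No logarithm is needed. In this range, for kernels bounded
below on their support, the spectrum of the normalized graph Laplacian converges
once the small connected components are discarded. In particular it converges
whenever the graph is connected. For $d=1$ we obtain convergence down to the
connectivity threshold. This extends a theorem of Bungert and Slep\v cev on two
smooth manifolds with a nondegenerate intersection.
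\end{abstract}

\noindent\textbf{MSC2020 classes.} 49J45, 49J55, 60D05, 60K35, 31C15, 62G20

\tableofcontents

\section{Introduction}

\subsection{Motivation and discussion}

Data sets often have parts of different intrinsic dimensions, and one would like
to know what spectral methods compute on them. Bungert and Slep\v cev \cite{BS}
answered this for $n$ samples from a union of two smooth closed manifolds with
Lipschitz densities. They proved compactness, $\Gamma$-convergence of the
normalized graph Dirichlet energy, and convergence of the spectrum. Their limit
decouples the two manifolds unless these have equal dimension and meet in a
hypersurface.

That theorem has two substantial hypotheses. First, the intersection must be a
submanifold of smaller dimension than both manifolds, along which they meet at a
positive angle. Second, with $d$ the larger dimension, the bandwidth must satisfy
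\begin{equation}\label{eq:old}
\eps_n\gg\Big(\frac{\log n}n\Big)^{1/d}\ (d\ge3),\qquad
\eps_n\gg\frac{(\log n)^{3/4}}{n^{1/2}}\ (d=2),\qquad
\eps_n\gg\Big(\frac{\log\log n}n\Big)^{1/2}\ (d=1).
\end{equation}
We remove the first hypothesis and replace the second by the optimal one.

Our spaces are arbitrary finite unions of bi-Lipschitz images of cubes, with
measurable densities. Tangencies, overlaps, self-intersections, boundaries,
corners and fractal intersections are all allowed. The limit is governed by
capacity, and angles play no role in it. It also has a feature that cannot occur
under the hypotheses of \cite{BS}: a manifold of lower dimension absorbs the
diffusion on a manifold of higher dimension. If data concentrate on a curve inside
a surface, then the surface carries a Dirichlet condition along the curve and
loses its zero eigenvalue. The kernel of the limiting Laplacian then does not
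detect the surface as a cluster.

For $d\ge2$ we show that $\Gamma$-convergence holds exactly when
$n\eps_n^d\to\infty$. This includes graphs with many isolated vertices. Compactness
fails on such graphs, but only on their small components. For kernels such as
$\one_{[0,1]}$, these components are also the only obstruction to spectral
convergence. To our knowledge, this range of bandwidths is new for the normalized
energy even on a single manifold. Our results are qualitative, and we prove no rates.

The main difficulty is to treat both improvements at once. A sparse graph has holes
of unbounded size, and extending a function into them gives a bound in $W^{1,p}$
only for $p<2$. Such a bound does not see every set of positive $H^1$-capacity. We
therefore keep a weighted $H^1$-bound, and show that the weight has bounded averages
at all scales around most points of any measure with bounded potential. This
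suffices to pass the gluing conditions to the limit.

\paragraph{Outline.}
Section~\ref{sec:literature} reviews earlier work. Section~\ref{sec:setup} gives the
setting and states the results on compactness (Theorem~\ref{thm:compact}),
$\Gamma$-convergence (Theorem~\ref{thm:gamma}) and spectral convergence
(Theorem~\ref{thm:spectral}), followed by examples. Section~\ref{sec:sample} contains
the estimates on the random sample, and Section~\ref{sec:proofs} proves the first
two theorems. The appendix recalls standard facts and proves that Lipschitz
functions are dense in the domain of the limit.

\subsection{Related literature}\label{sec:literature}

\subsubsection{Graph Laplacians}

The variational approach and the $TL^2$ topology are due to Garc\'ia Trillos and
Slep\v cev \cite{GS16,GS18}. On a single domain or manifold, the extra logarithmic
factor in dimension two was removed in \cite{CCS,CGT}, which leaves the condition
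$n\eps_n^d\gg\log n$. Mercer and van Gennip \cite{MvG} prove Sobolev inequalities and
compactness on domains when $\eps_n$ is at least of the order of the
$\infty$-Wasserstein distance between the measure and its sample. Divol \cite{Div}
compares empirical and population spectra at a fixed bandwidth, on doubling spaces
with a coarse Poincar\'e inequality, when balls contain at least of order $\log n$
points. Unions of manifolds of different dimensions are in general not doubling.

For intersecting manifolds, the pointwise behavior of the Laplacian was studied in
\cite{BQWZ}. Garc\'ia Trillos, He and Li \cite{GHL} and, more recently, Chen and Li
\cite{CL} obtain rates for modified graphs that suppress edges between different
manifolds. Both assume intersections at a positive angle. The closest work to ours
is \cite{BS}. From it we take the model, and the idea of building the square root
of the degree into the recovery sequence.

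\subsubsection{Sparse graphs and singular spaces}

Armstrong and Venkatraman \cite{AV1,AV2} prove homogenization and spectral
convergence with optimal rates for the unnormalized Laplacian on the infinite
cluster of a Poisson process. They work in Euclidean domains at a constant
supercritical intensity, on which the limiting coefficient depends. Braides and
Caroccia \cite{BC} and Caroccia \cite{Car} prove $\Gamma$-convergence and compactness
results on Poisson clouds. Good and bad cells are a standard tool in percolation
\cite{DP}, and the idea of filling holes at the cost of some integrability is
familiar from \cite{AD}. Our dyadic estimate for traces is a weighted form of the
computation behind Wolff's inequality \cite{HW}.

Sobolev spaces on unions of manifolds, defined as closures of smooth functions,
go back to Bouchitt\'e, Buttazzo and Seppecher \cite{BBS}. Ullrich \cite{Ull} uses
capacity to study when a weighted heat flow crosses the intersection of two
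manifolds.

\subsection*{Notation}
\begin{itemize}
\item $\M_i$, $d_i$, $d$: the pieces, their dimensions, and the largest dimension.
\item $\M^{<k}$, $S^k$: the union of the pieces of dimension below $k$, and the stratum
of dimension $k$.
\item $\mu^k$, $\mu_n^k$: the restrictions to $S^k$ of the measure $\mu$ and of the
empirical measure $\mu_n$.
\item $V_n$, $V_n^*$: the vertex set and the union of its large components.
\item $E_n$, $L_n$ and $\E$, $L$: the graph energy and Laplacian, and their limits.
\item $C$, $c$: positive constants that do not depend on $n$. We write $\eps=\eps_n$,
and balls are closed.
\end{itemize}

\section{Setup and main results}\label{sec:setup}

\subsection{Geometry of the space}

A \emph{piece} of dimension $k\ge1$ is the image of $[0,1]^k$ under a bi-Lipschitz
map into $\R^N$. Let
\[
\M=\M_1\cup\dots\cup\M_m,\qquad \M_i=\Phi_i([0,1]^{d_i}),\qquad d_1\le\dots\le d_m=d,
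\]
be any finite union of pieces. Since pieces may overlap, every finite union of
compact Lipschitz submanifolds, with or without boundary, has this form. Put
\[
\M^{<k}=\bigcup_{d_i<k}\M_i,\qquad S^k=\bigcup_{d_i=k}\M_i\setminus\M^{<k}.
\]
The strata $S^k$ partition $\M$, and $\HH^k(\M^{<k})=0$, where $\HH^k$ is Hausdorff
measure.

\begin{assumption}\label{ass:rho}
The probability measure $\mu$ equals $\sum_k\mu^k$, where $\mu^k=\rho\,\HH^k|_{S^k}$
and $\rho$ is a Borel function with $0<\rho_{\min}\le\rho\le\rho_{\max}<\infty$.
\end{assumption}

Let $G_1=1$, $G_2(r)=1+\log^+(1/r)$, and $G_k(r)=r^{2-k}$ for $k\ge3$. A finite measure
$\nu$ is \emph{$k$-admissible} if $\sup_x\int G_k(|x-y|)\dd\nu(y)<\infty$. A Borel set is
\emph{$k$-polar} if it is null for every $k$-admissible measure. Inside a piece of
dimension $k$, these are the sets of zero $H^1$-capacity. A property holds
\emph{quasi-everywhere} (q.e.) on such a piece if it fails only on a $k$-polar set.

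The space $H^1(\M_i)$ is defined through the chart $\Phi_i$. Its elements are always
represented by their Lebesgue values, which exist q.e.; see
Appendix~\ref{app:standard}. We write $\nabla_\M$ for the approximate tangential
gradient, which almost everywhere does not depend on the piece used to compute it.

\subsection{Graph construction}

Let $X_1,X_2,\dots$ be independent with law $\mu$. Let $V_n=\{X_1,\dots,X_n\}$, with
empirical measure $\mu_n$. Vertices $x,y$ are joined with weight
$\eta_\eps(|x-y|)=\eta(|x-y|/\eps)$, and
\[
\deg_n(x)=\int\eta_\eps(|x-y|)\dd\mu_n(y).
\]

\begin{assumption}\label{ass:eta}
The function $\eta:[0,\infty)\to[0,\infty)$ is non-increasing, positive on $[0,1)$ and
zero on $(1,\infty)$.
\end{assumption}

Let $\beta_k=\int_{\R^k}\eta(|z|)\dd z$ and $\sigma_k=\int_{\R^k}\eta(|z|)z_1^2\dd z$. We write
$\beta$ for the function equal to $\beta_k$ on $S^k$.

\begin{assumption}\label{ass:eps}
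The bandwidth satisfies $\eps_n\to0$ and
\[
n\eps_n^d\to\infty\quad\text{if }d\ge2,\qquad
\liminf_{n\to\infty}\frac{n\eps_n}{\log n}>\frac1{\rho_{\min}}\quad\text{if }d=1.
\]
\end{assumption}

Fix $t\in(0,1]$ with $\eta(t)>0$. If $d=1$, take $t$ so close to $1$ that $t\eps_n$ also
satisfies Assumption~\ref{ass:eps}. An edge is \emph{short} if its length is at most
$t\eps$. Let $V_n^*$ be the union of those components of the graph of short edges
whose Euclidean diameter is at least $\sqrt\eps$. If $\eta(1)>0$ one may take $t=1$,
and then $V_n^*$ is a union of components of the graph itself.

\subsection{Discrete and continuum normalized Dirichlet energies}

For $u\in L^2(\mu_n)$ let
\[
E_n(u)=\frac1{n^2\eps^2}\sum_{x,y\in V_n}\eta_\eps(|x-y|)
\bigg|\frac{u(x)}{\sqrt{\deg_n(x)}}-\frac{u(y)}{\sqrt{\deg_n(y)}}\bigg|^2 .
\]
Let $\D^k$ be the space of functions $f\in L^2(\mu^k)$ whose restrictions $f_i$ to the
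pieces of dimension $k$ lie in $H^1(\M_i)$ and satisfy
\begin{align}
f_i&=f_j&&\text{q.e. on }\M_i\cap\M_j,\quad d_i=d_j=k,\label{eq:G}\\
f_i&=0&&\text{q.e. on }\M_i\cap\M_j,\quad d_j<d_i=k.\label{eq:D}
\end{align}
In both lines ``q.e.'' refers to $k$-polar sets. The limit energy on $L^2(\mu)$ is
\[
\E(u)=\sum_k\frac{\sigma_k}{\beta_k}\int_{S^k}\Big|\nabla_\M\frac u{\sqrt\rho}\Big|^2\rho^2\dd\HH^k
\quad\text{if }\frac u{\sqrt\rho}\Big|_{S^k}\in\D^k\text{ for all }k,
\]
and $\E(u)=\infty$ otherwise. By Lemma~\ref{lem:density}, $\D^k$ is the closure of the
Lipschitz functions that vanish near $\M^{<k}$. Hence $\E$ does not depend on how $\M$
is divided into pieces.

\subsection{Main results}

The $TL^2$ topology is recalled in Appendix~\ref{app:standard}.

\begin{theorem}[Compactness]\label{thm:compact}
Under Assumptions~\ref{ass:rho}--\ref{ass:eps}, almost surely $\mu_n(V_n^*)\to1$, and for
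every sequence with
\begin{equation}\label{eq:bounded}
\sup_n\big(\|u_n\|_{L^2(\mu_n)}^2+E_n(u_n)\big)<\infty
\end{equation}
the sequence $u_n\one_{V_n^*}$ is precompact in $TL^2$. If $d=1$, or if
$n\eps_n^d/\log n\to\infty$, then almost surely $V_n^*=V_n$ for all large $n$.
\end{theorem}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Under Assumptions~\ref{ass:rho}--\ref{ass:eps}, almost surely $E_n$ $\Gamma$-converges to
$\E$ in $TL^2$. That is:
\begin{enumerate}
\item[(i)] if $u_n\to u$ in $TL^2$, then $\E(u)\le\liminf_nE_n(u_n)$;
\item[(ii)] for each $u\in L^2(\mu)$ there are $u_n\to u$ in $TL^2$ with
$\limsup_nE_n(u_n)\le\E(u)$.
\end{enumerate}
Conversely, under Assumptions~\ref{ass:rho} and \ref{ass:eta}, if $\eps_n\to0$ and
$\liminf_nn\eps_n^d<\infty$, then almost surely $E_n$ does not $\Gamma$-converge to $\E$.
\end{theorem}

\begin{remark}
A smooth submanifold is $k$-polar exactly when its dimension is at most $k-2$. In the
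setting of \cite{BS}, condition \eqref{eq:D} is therefore void. Condition \eqref{eq:G}
couples the two manifolds only if they have equal dimension and meet in a
hypersurface, and it then says that the traces agree. Each condition in
\eqref{eq:old} implies $n\eps_n^d/\log n\to\infty$. Thus Theorems~\ref{thm:compact} and
\ref{thm:gamma} contain the two main theorems of \cite{BS}.
\end{remark}

\subsection{Convergence of eigenvalues and eigenvectors}

The normalized graph Laplacian is the self-adjoint operator $L_n$ on $L^2(\mu_n)$ with
quadratic form $E_n$, namely
\[
L_nu(x)=\frac2{\eps^2}\bigg(u(x)-\frac1n\sum_{y\in V_n}
\frac{\eta_\eps(|x-y|)\,u(y)}{\sqrt{\deg_n(x)\deg_n(y)}}\bigg).
\]
The form $\E$ is closed and densely defined, and Rellich's theorem applies on each
piece. So $\E$ is the form of a self-adjoint operator $L$ on $L^2(\mu)$ with discrete
spectrum $0=\lambda_1\le\lambda_2\le\cdots$.

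\begin{theorem}\label{thm:spectral}
Under Assumptions~\ref{ass:rho}--\ref{ass:eps} the following holds almost surely. Suppose
that for all large $n$ no edge of positive weight leaves $V_n^*$; this is automatic if
$t=1$ or if $V_n^*=V_n$. Let $(\lambda_j^{(n)},u_j^{(n)})$ be the ordered orthonormal
eigenpairs of the restriction of $L_n$ to functions supported in $V_n^*$. Then:
\begin{enumerate}
\item[(i)] $\lambda_j^{(n)}\to\lambda_j$ for every $j$;
\item[(ii)] $(u_j^{(n)})_n$ is precompact in $TL^2$, and its limit points are normalized
eigenfunctions of $L$ with eigenvalue $\lambda_j$;
\item[(iii)] the $j$-th eigenvalue of the full operator $L_n$ tends to $\lambda_j$ for every
$j$ if and only if $V_n^*=V_n$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the min-max argument of \cite{GS18}. Multiplying a recovery sequence by
$\one_{V_n^*}$ does not increase its energy. It also preserves the limit, because
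$\mu_n(V_n^*)\to1$. If $u_n\to u$ and $u_n'\to u'$ are recovery sequences of finite
energy, the parallelogram law and the liminf inequality for $u_n\pm u_n'$ give
$E_n(u_n,u_n')\to\E(u,u')$ for the bilinear forms. Recovery sequences for the first
$j$ eigenfunctions of $L$ therefore give $\limsup_n\lambda_j^{(n)}\le\lambda_j$.

By Theorem~\ref{thm:compact}, every subsequence has a further subsequence along which
$u_1^{(n)},\dots,u_j^{(n)}$ converge to orthonormal functions $u_1,\dots,u_j$. On their
span, $\E(u)\le\liminf_n\lambda_j^{(n)}\|u\|^2$. This proves (i). It follows that
$\E(u_l)\le\lambda_l$ for $l\le j$, so by induction $u_l$ is an eigenfunction for
$\lambda_l$. This proves (ii).

For (iii), let $j=\dim\ker L$. If $V_n^*\ne V_n$, then $\sqrt{\deg_n}\,\one_{V_n\setminus V_n^*}$
is an additional null vector, so the $(j+1)$-st eigenvalue of $L_n$ is at most
$\lambda_j^{(n)}$. This tends to $0$, whereas $\lambda_{j+1}>0$.
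\end{proof}

\subsection{Illustrations}

\paragraph{A curve inside a surface.}
Let $\mu$ be a mixture of the uniform measures on the unit sphere in $\R^3$ and on its
equator. Let $\eta=\one_{[0,1]}$, so that $\sigma_k/\beta_k=1/(k+2)$. The circle
contributes the eigenvalues $j^2/3$, $j\in\mathbb Z$. By \eqref{eq:D} the sphere splits
into two hemispheres with Dirichlet conditions. They contribute $l(l+1)/4$ with
multiplicity $2l$ for each $l\ge1$. The eigenvalue $0$ is simple.

\paragraph{Degenerate contact.}
Two surfaces that touch at finitely many points decouple, whatever the order of
contact. Two smooth surfaces that meet in a Cantor set are coupled if and only if
that set has positive logarithmic capacity.

\paragraph{Explicit thresholds.}
Let $\M\subset\R^d$, $d\ge2$, be a compact connected domain with smooth boundary, and
let $\rho$ be continuous. Let $\omega_d$ be the volume of the unit ball. Penrose
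\cite{Pen} proved that the least radius $\eps_n^*$ at which the graph is connected
satisfies, almost surely,
\[
\frac{n\omega_d(\eps_n^*)^d}{\log n}\to c_*:=
\max\bigg\{\frac1{\min_\M\rho},\ \frac{2(1-1/d)}{\min_{\partial\M}\rho}\bigg\}.
\]
Take $t$ close to $1$ in Theorem~\ref{thm:spectral}. For every kernel, the spectrum of
$L_n$ then converges almost surely if $\liminf_n n\omega_d\eps_n^d/\log n>c_*$. If this
lower limit is less than $c_*$, the second eigenvalue of $L_n$ vanishes infinitely
often, and convergence fails.

For $d=1$, recall that the largest spacing of $n$ independent uniform points in $[0,1]$
is almost surely $(1+o(1))\log n/n$; see \cite{Dev}. In the same way, this shows that
the constant in Assumption~\ref{ass:eps} cannot be lowered in
Theorem~\ref{thm:spectral}. We do not treat the case of equality for $d=1$.

\section{Estimates on the random sample}\label{sec:sample}

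Assumptions~\ref{ass:rho}--\ref{ass:eps} are in force until
Section~\ref{sec:necessity}. Call $n$ \emph{sparse} if $n\eps^d\le\log^2n$. The symbol
$\Lambda_n$ denotes any quantity bounded by $C(\log n)^C$ for sparse $n$ and by $C$ for
all other $n$. For sparse $n$ the bandwidth is polynomially small in $n$, so in all
cases $\eps\Lambda_n\to0$. Also $n\eps^k/\log n\to\infty$ for every $k<d$.

\subsection{Cells and degrees}

We identify a piece of dimension $k$ with $[0,1]^k$ through its chart. For an integer
$J$, let $h$ be the power of two in $(2^{-J-1}\eps,2^{-J}\eps]$. Partition the cube into
half-open dyadic cubes of side $h$, called \emph{cells}. Two cells of a piece are
\emph{adjacent} if their closures meet. We take $J\ge J_0$, where $J_0$ is so large that
all cells have diameter at most $t\eps/2$ in $\R^N$. Constants may depend on $J$.

The vertices of a cell $A$ are the points of $V_n\cap S^k\cap A$. We have
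$\mu^k(A)\asymp\eps^k$, and we set
\[
r_n=\mu_n^k(A)/\mu^k(A)\quad\text{on }A.
\]
The cell is \emph{good} if $r_n\ge1/2$ and \emph{bad} otherwise. Finally, let
\[
D_n(x)=\eps^{-k}\int\eta_\eps(|x-y|)\dd\mu_n^k(y)\quad(x\in S^k),\qquad
\delta_n=\max_{k<l}\,\sup_{x\in\R^N}\eps^{-k}\mu_n^l(B(x,\eps)).
\]

\begin{lemma}\label{lem:lln}
Each of the following holds almost surely.
\begin{enumerate}
\item[(i)] For large $n$, $\mu_n^k(B(x,r))\le C(r^k+n^{-1}\log n)$ for all $k,x,r$. In
particular $D_n\le\Lambda_n$ and $\delta_n\to0$.
\item[(ii)] For large $n$, a piece of dimension $k$ has no bad cell unless $k=d$ and $n$ is
sparse. If $n\eps^d/\log n\to\infty$, there are no bad cells at all for large $n$.
\item[(iii)] For all $q<\infty$, $r_n\to1$ in $L^q([0,1]^k)$ and
$\|D_n-\beta\rho\|_{L^q(\mu_n)}\to0$.
\item[(iv)] For a given Lipschitz function $f$,
\[
\eps^{-k-2}\iint\eta_\eps(|x-y|)|f(x)-f(y)|^2\dd\mu_n^k\dd\mu_n^k
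\to\sigma_k\int_{S^k}|\nabla_\M f|^2\rho^2\dd\HH^k .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mu^k(B(x,r))\le Cr^k$. For (i), apply Chernoff's bound and Borel--Cantelli to
the polynomially many dyadic cubes of $\R^N$ that meet $\M$ and have side between $1/n$
and $1$. For (ii), a piece has at most $Cn$ cells, and each is bad with probability at
most $\exp(-cn\eps^k)$.

For (iii) and (iv), let $Z_n$ be $\int|r_n-1|^q$, or $\int|D_n-\beta\rho|^q\dd\mu_n^k$, or the
left side in (iv), with $q$ a positive integer. Let $Z_n'$ be obtained by replacing
$X_1$ with an independent copy $X_1'$. Let $n\eps^kY$ be the number of points among
$X_1',X_1,\dots,X_n$ that lie in $S^k$ within distance $2\eps$ of $X_1$ or $X_1'$. All
moments of $Y$ are bounded, since $n\eps^k\to\infty$. The replacement changes $r_n$ and
$D_n$ only near these two points, and there by at most $C/(n\eps^k)$. Hence in each case
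\[
|Z_n-Z_n'|\le Cn^{-1}(1+Y)^q .
\]
Burkholder's inequality for the Doob martingale of $Z_n$ now gives
$\mathbb E|Z_n-\mathbb EZ_n|^4\le Cn^{-2}$. So $Z_n-\mathbb EZ_n\to0$ almost surely.

It remains to find the limits of the means. For $\mu^k$-almost every $x$, the blow-ups
of $\mu^k$ at $x$ converge to $\rho(x)\HH^k$ on a $k$-plane, and $f$ is differentiable at
$x$ along that plane \cite[Theorems 2.83 and 2.90]{AFP}. Since $\eta$ has only countably
many jumps, at such $x$ we get
\begin{align*}
\eps^{-k}\int\eta_\eps(|x-y|)\dd\mu^k(y)&\to\beta_k\rho(x),\\
\eps^{-k-2}\int\eta_\eps(|x-y|)|f(x)-f(y)|^2\dd\mu^k(y)&\to\sigma_k\rho(x)|\nabla_\M f(x)|^2 .
\end{align*}
Both left sides are uniformly bounded. The variables $r_n$ and $D_n(x)$ have bounded
moments and variance $O(1/(n\eps^k))$, also when we condition on $X_1=x$. Dominated
convergence gives the stated limits.
\end{proof}

\subsection{Bad cells and holes}\label{sec:holes}

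In this subsection $d\ge2$, $n$ is sparse and large, and the pieces have dimension $d$.
An \emph{animal} is a connected set of cells of one piece. At most $C^s$ animals of $s$
cells contain a given cell. A \emph{cluster} is a maximal animal of bad cells.

Suppose that every cluster has fewer than $\log n$ cells, as will be shown in
Lemma~\ref{lem:perc}. The cells outside the bounding box of a cluster $\CC$ then form a
connected set, because $d\ge2$. Let $O(\CC)$ be the component of the complement of $\CC$
that contains them. The \emph{hole} $\widehat\CC$ is the complement of $O(\CC)$. The
\emph{rim} $\partial\CC$ consists of the cells of $O(\CC)$ adjacent to $\CC$. Rim cells are
good, and there are at most $3^d|\CC|$ of them. A cell of $\widehat\CC$ can be adjacent to a
cell outside $\widehat\CC$ only if the former is in $\CC$ and the latter is in $\partial\CC$.

A cell is \emph{outer} if it lies in no hole. Outer cells are good.

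\begin{lemma}\label{lem:holes}
Every rim is connected. Maximal holes are pairwise disjoint and non-adjacent. The
outer cells of a piece form a connected set.
\end{lemma}

\begin{proof}
The first claim is classical, and we follow Tim\'ar \cite{Tim}. Suppose $\partial\CC$ is
the disjoint union of two nonempty sets $X,Y$ that are not adjacent. In the adjacency
graph of cells, mark the edges between $X$ and $\CC$. If a triangle has a marked edge,
its third vertex lies in $X$ or in $\CC$, so it has exactly two marked edges. Triangles
generate the cycle space of this graph, so every cycle has an even number of marked
edges. But a cycle that goes from $\CC$ to $X$, through $O(\CC)$ to $Y$, and back through
$\CC$ has exactly one.

Let $\CC\ne\CC'$ be clusters. Each lies in one component of the complement of the other.
If $\CC'\subset\widehat\CC$, then $O(\CC)$ is connected and avoids $\CC'$. So
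$O(\CC)\subset O(\CC')$ and $\widehat\CC'\subset\widehat\CC$. If instead $\CC'\subset O(\CC)$ and
$\CC\subset O(\CC')$, then the connected set $\widehat\CC\cup\partial\CC$ avoids $\CC'$ and
meets $O(\CC')$. So it lies in $O(\CC')$. This proves the second claim.

In particular the rim of a maximal hole consists of outer cells. A path between outer
cells can therefore be diverted along rims, which proves the last claim.
\end{proof}

Let $W(A)$ be the largest value of $|\CC|^2$ among the clusters that contain $A$ or are
adjacent to it. Put $W(A)=1$ if there is no such cluster. Let $a=2d+5$. A dyadic cube
$Q$ consisting of $b\ge1$ cells is \emph{irregular} if, for some $s\ge1$, there are at
least $bs^{-a}$ disjoint animals of $s$ bad cells, each within $\ell^\infty$-distance
$sh$ of $Q$. Otherwise $Q$ is \emph{regular}, and then
\begin{equation}\label{eq:W}
\frac1{|Q|}\int_QW^{d+1}\le1+\sum_{s\ge1}s^{-a}\cdot3^ds\cdot s^{2d+2}\le C .
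\end{equation}
A point is \emph{regular} if all dyadic cubes of side at least $h$ that contain it are
regular. The case $b=1$ shows that regular points lie in outer cells.

A vertex in $S^d$ is \emph{trapped} if it lies in no outer cell of any piece of
dimension $d$.

\begin{lemma}\label{lem:perc}
Fix a $d$-admissible measure $\nu$ on a piece. Almost surely, along the sparse $n$:
\begin{enumerate}
\item[(i)] for large $n$, all clusters have fewer than $\log n$ cells and the unit cube is
regular;
\item[(ii)] the $\nu$-measure of the set of points that are not regular tends to $0$;
\item[(iii)] for large $n$, every path in the graph that consists of trapped vertices has
diameter less than $\eps\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Poisson process of intensity $n\mu$ has exactly $n$ points with probability at least
$1/(e\sqrt n)$, and on that event it has the law of $V_n$. By Borel--Cantelli it
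suffices to bound the failure probabilities for this process by $O(n^{-2})$. The cells
of one piece are now bad independently, each with probability at most
$\pi_n=\exp(-cn\eps^d)\to0$.

(i) An animal of $\lceil\log n\rceil$ bad cells exists with probability at most
$Cn(C\pi_n)^{\log n}=O(n^{-2})$. Next let $Q$ have $b$ cells, and put
$\tau=\lceil bs^{-a}\rceil$. At most $bC^s$ animals of $s$ cells lie within distance $sh$
of $Q$. The probability that $\tau$ disjoint ones are bad is at most
\[
\frac{(bC^s)^\tau}{\tau!}\,\pi_n^{s\tau}\le(es^aC^s\pi_n^s)^\tau\le(C\pi_n)^{s\tau}.
\]
We have $s\tau\ge\max\{s,b^{1/a}\}$. Summing over $s$ gives
\[
\mathbb P(Q\text{ is irregular})\le\kappa_n^{\,b^{1/a}},\qquad\kappa_n=(C\pi_n)^{1/2}\to0 .
\]
There are at most $Cn$ dyadic cubes to consider. So with probability $1-O(n^{-2})$, all
those with $b\ge\log^an$ are regular. This proves (i).

(ii) Let $I$ be the union of the cubes with $b<\log^an$ that are irregular for some
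$s<\log n$. By the proof of (i), it suffices to bound $\nu(I)$. For every $x$,
\[
\mathbb P(x\in I)\le\kappa_n':=\sum_{j\ge0}\kappa_n^{\,2^{jd/a}}\to0 .
\]
Partition the unit cube into dyadic blocks $Q$ of side in $[3h\log^an,6h\log^an)$. The
set $I\cap Q$ depends only on the cells of $Q$ and of the neighboring blocks. So the
blocks fall into $3^d$ classes, in each of which the variables $\nu(I\cap Q)$ are
independent.

The blocks have diameter at most $n^{-c}$, and $G_d(r)\ge c\log(1/r)$. Admissibility
thus gives $\nu(Q)\le\omega:=C/\log n$. Let $Y$ be the sum of $\nu(I\cap Q)$ over one
class. For $\delta,\lambda>0$, the exponential Markov inequality gives
\[
\mathbb P(Y>\delta)\le\exp\Big(\frac{Ce^\lambda\kappa_n'-\lambda\delta}\omega\Big).
\]
For each $\delta$ this is $O(n^{-2})$ if $\lambda$ is a large enough constant.

(iii) The hole of a cluster of $s$ cells has diameter at most $Cs\eps$ in $\R^N$. A path
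that violates (iii) is covered by holes, possibly from different pieces. After erasing
loops we obtain distinct clusters $\CC_1,\dots,\CC_T$, of sizes $s_1,\dots,s_T$, with
\[
\operatorname{dist}(\CC_j,\CC_{j+1})\le C(s_j+s_{j+1})\eps,\qquad S:=\sum_js_j\ge c\log n .
\]
There are at most $2^S$ choices of the sizes for given $S$. Given the sizes and
$\CC_j$, there are at most $C(s_j+s_{j+1})^dC^{s_{j+1}}$ choices of the next animal. So
there are at most $CnC^S$ such sequences of animals.

Clusters of one piece are disjoint, and some piece contributes at least $S/m$ cells.
A given sequence therefore occurs with probability at most $\pi_n^{S/m}$. The sum over
$S\ge c\log n$ is $O(n^{-2})$.
\end{proof}

If $k<d$ or if $n$ is not sparse, there are no bad cells. In that case all cells are
outer, all points are regular, no vertex is trapped, and $W=1$.

\section{Proofs of $\Gamma$-convergence and compactness}\label{sec:proofs}

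The case in which $d=1$ and $n$ is sparse is postponed to Section~\ref{sec:one}. We work
on the event of probability one on which Lemmas~\ref{lem:lln} and \ref{lem:perc} hold for
all $J\ge J_0$, for Lebesgue measure, and for the countably many measures and test
functions chosen below. None of these choices depends on the sample or on $u_n$.

Given $u_n\in L^2(\mu_n)$, put
\[
v=u_n/\sqrt{\deg_n},\qquad w=\eps^{k/2}v\quad\text{on }S^k .
\]
For sets of vertices $X,Y$, let $e(X,Y)$ be the part of the sum $E_n(u_n)$ taken over
$X\times Y$. A cell stands here for its set of vertices. Let $w_A$ be the mean of $w$ over
the vertices of a good cell $A$.

For good cells $A,B$ of dimensions $k\ge l$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
e(A,B)\ge\eps^{-k-2}\inf_{x\in A,\,y\in B}\eta_\eps(|x-y|)\;\mu_n^k(A)\,\mu_n^l(B)\,
\big|w_A-\eps^{(k-l)/2}w_B\big|^2 .
\end{equation}
If the closures of $A$ and $B$ meet in $\R^N$, all edges between them are short. Hence
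\begin{equation}\label{eq:touch}
\eps^{k-2}\big|w_A-\eps^{(k-l)/2}w_B\big|^2\le Ce(A,B).
\end{equation}
On the vertices of a good cell $A$ we have $\deg_n\ge c\eps^k$. Writing the variance of $w$
as a sum over pairs gives the second of the bounds
\begin{equation}\label{eq:cell}
|w|\le C|u_n|\ \text{ on the vertices of }A,\qquad
\int_A|w-w_A|^2\dd\mu_n^k\le C\eps^2e(A,A).
\end{equation}

On the piece $\M_i$, define a function $F_n^i$ that is constant on cells. It equals $w_A$
on each outer cell $A$. On a maximal hole it equals $w_B$, for one chosen cell $B$ of the
rim. For functions constant on cells, let
\[
|\nabla_hF|(A)=h^{-1}\max\{|F(A)-F(B)|:B\text{ adjacent to }A\}.
\]

\begin{lemma}\label{lem:extension}
Let $k=d_i$ and $p=(2k+2)/(k+2)\in(1,2)$. For large $n$,
\begin{equation}\label{eq:weighted}
\int_{[0,1]^k}\frac{|\nabla_hF_n^i|^2}W\le CE_n(u_n).
\end{equation}
If \eqref{eq:bounded} holds, then $F_n^i$ and $|\nabla_hF_n^i|$ are bounded in $L^p$. For
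some $q>2$, along a subsequence, $F_n^i\to F^i$ in $L^q$ for all $i$. The limit $F^i$ lies
in $W^{1,p}$ and does not depend on $J$.
\end{lemma}

\begin{proof}
Pairs of adjacent outer cells are controlled by \eqref{eq:touch}. By
Lemma~\ref{lem:holes}, any other adjacent pair with different values consists of a cell
$A$ of a cluster $\CC$ and a cell $B$ of its rim, where $\widehat\CC$ is maximal. Let
$s=|\CC|$. Joining $B$ to the chosen cell by a path in the rim gives
\[
h^{k-2}|F_n^i(A)-F_n^i(B)|^2\le Cs\sum_{A',B'\in\partial\CC}e(A',B').
\]
There are at most $Cs$ such pairs for each $\CC$, and $W\ge s^2$ on both cells. Each cell
lies in at most $3^d$ rims. Summing proves \eqref{eq:weighted}.

Since $p/(2-p)=k+1$, H\"older's inequality and \eqref{eq:W} for the unit cube bound
$|\nabla_hF_n^i|$ in $L^p$. By Lemma~\ref{lem:perc}(ii), the outer cells have total volume
tending to $1$. On their union $F_n^i$ is bounded in $L^2$, by \eqref{eq:cell}. The
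Poincar\'e inequality then bounds $F_n^i$ in $L^p$. As $1/p-1/k<1/2$, the Rellich theorem
gives compactness in $L^q$ for some $q>2$; see Appendix~\ref{app:standard}.

Finally let $A\subset A_0$ be outer cells for the parameters $J$ and $J_0$. By
\eqref{eq:cell}, the sum of $h^k|w_A-w_{A_0}|^2$ over all such pairs is at most
$C\eps^2E_n(u_n)$. So the functions built from the two grids differ by a sequence that
tends to zero in measure.
\end{proof}

Let $U_i=\M_i\setminus\bigcup_{j<i}\M_j$. These sets partition $\M$, and $U_i\subset S^{d_i}$ is
relatively open in $\M_i$. In the next two subsections we assume \eqref{eq:bounded} and
work along the subsequence of Lemma~\ref{lem:extension}. We define
\begin{equation}\label{eq:limit}
u=\sqrt{\beta\rho}\,\sum_iF^i\one_{U_i}.
\end{equation}
Unless stated otherwise, $J=J_0$.

\subsection{Compactness}

\begin{proposition}\label{prop:compact}
We have $\mu_n(V_n^*)\to1$ and $u_n\one_{V_n^*}\to u$ in $TL^2$.
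\end{proposition}

\begin{proof}
Let $N_n^i$ be the set of vertices of outer cells of $\M_i$. By Lemma~\ref{lem:holes} it is
connected by short edges, and its diameter is at least $c$. So $N_n^i\subset V_n^*$. The
holes have vanishing volume and $r_n$ is bounded in $L^2$. Hence
$\mu_n(U_i\setminus N_n^i)\to0$, and so $\mu_n(V_n^*)\to1$.

\paragraph{Step 1, edges between different strata.}
Let $\deg_n'(x)$ be the part of $\deg_n(x)$ that comes from strata other than that of
$x$. Then $u_n^2=D_nw^2+v^2\deg_n'$. Since $u_n$ and $w$ have the same sign,
$(u_n-\sqrt{D_n}\,w)^2\le v^2\deg_n'$. For $x\in S^k$ and $y\in S^l$ with $l<k$, use
\[
v(x)^2+v(y)^2\le3v(y)^2+2|v(x)-v(y)|^2 .
\]
All cells of dimension $l$ are good, so $v(y)^2\le C\eps^{-l}u_n(y)^2$. Therefore
\begin{equation}\label{eq:cross}
\|u_n-\sqrt{D_n}\,w\|_{L^2(\mu_n)}^2\le C\delta_n\|u_n\|_{L^2(\mu_n)}^2+2\eps^2E_n(u_n)\to0 .
\end{equation}

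\paragraph{Step 2, vertices in outer cells.}
Fix $s\in(2,q)$. If $g$ is constant on the cells of $\M_i$, then H\"older's inequality and
Lemma~\ref{lem:lln}(iii) give
\[
\int_{N_n^i}D_ng^2\dd\mu_n\le C\Big(\int|g|^sr_n\Big)^{2/s}\le C\|g\|_{L^q}^2 .
\]
For continuous $\phi$, write on $N_n^i$
\[
\sqrt{D_n}\,w-\sqrt{\beta\rho}\,\phi
=\sqrt{D_n}(w-F_n^i)+\sqrt{D_n}(F_n^i-\phi)+(\sqrt{D_n}-\sqrt{\beta\rho})\phi .
\]
The first term has squared norm at most $\Lambda_n\eps^2$, by \eqref{eq:cell}. The third
tends to zero by Lemma~\ref{lem:lln}(iii). In the second we replace $\phi$ by its cell
averages, with a uniformly vanishing error, and use the bound above. Together with
\eqref{eq:cross} this gives
\begin{equation}\label{eq:outer}
\limsup_n\big\|(u_n-\sqrt{\beta\rho}\,\phi)\one_{N_n^i}\big\|_{L^2(\mu_n)}\le C\|F^i-\phi\|_{L^q}.
\end{equation}
Let $\phi$ run through a countable dense set. Then \eqref{eq:outer} shows that
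$u_n\one_{N_n^i\cap U_i}\to u\one_{U_i}$ in $TL^2$. It also shows that $u_n$ has vanishing
norm on subsets of $N_n^i$ of vanishing measure. Consequently $u_n$, restricted to
$\bigcup_iN_n^i$, converges to $u$.

\paragraph{Step 3, trapped vertices.}
The remaining vertices of $V_n^*$ are trapped. Denote their set by $T_n$, so that
$\mu_n(T_n)\to0$. We may assume that $n$ is sparse. By \eqref{eq:cross} it remains to show
\begin{equation}\label{eq:trapped}
\int_{T_n}D_nw^2\dd\mu_n\to0 .
\end{equation}
From $x\in T_n$ a simple path of short edges leads to distance at least $\sqrt\eps/2$.
Stop it at its first vertex $y(x)$ that is not trapped. By Lemma~\ref{lem:perc}(iii), the
stopped path stays in $B(x,2\eps\log n)$.

By Lemma~\ref{lem:lln}(i), a ball of radius $C\eps\log n$ contains at most $\Lambda_n$
vertices of $S^d$. So each path has at most $\Lambda_n$ edges, and each edge or endpoint
is used by at most $\Lambda_n$ paths. Put $\hat w=\eps^{d/2}v$ on all of $V_n$. Then
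\[
\int_{T_n}|w(x)-\hat w(y(x))|^2\dd\mu_n(x)\le\frac{\Lambda_n}n\,n^2\eps^{d+2}E_n(u_n)\le\Lambda_n\eps^2 .
\]
If $y(x)$ lies in a lower stratum, then $\hat w(y(x))^2\le C\eps\,u_n(y(x))^2$. These $x$
contribute at most $\Lambda_n\eps$ to the integral of $\hat w(y(x))^2$.

For any other $x$, the vertex $y(x)$ lies in an outer cell $A$ of a piece $\M_j$ of
dimension $d$. Let $Q\supset A$ be the dyadic cube of side in $[\eps\log n,2\eps\log n)$, and
let $g(x)$ be the mean of $|F_n^j|$ over $Q$. Put $g(x)=0$ in the previous case. We compare
$|w(y(x))|$ with $|w_A|$ by \eqref{eq:cell}, and $|w_A|$ with $g(x)$ by the Poincar\'e
inequality on $Q$. Since $W\le\Lambda_n$, \eqref{eq:weighted} gives
$\|\nabla_hF_n^j\|_{L^2}^2\le\Lambda_n$. Using also $1/n\le Ch^d$, we see that both errors
have squared norm at most $\Lambda_n\eps^2$. Altogether,
\[
\int_{T_n}\big(|w|-g\big)^2\dd\mu_n\le\Lambda_n\eps .
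\]
By Lemma~\ref{lem:lln}(i), the vertices $x$ assigned to a given $Q$ have total measure at
most $C|Q|$. Jensen's inequality thus gives
$\int_{T_n}g^q\dd\mu_n\le C\sum_j\|F_n^j\|_{L^q}^q\le C$. Hence
\[
\int_{T_n}D_nw^2\dd\mu_n\le\Lambda_n\eps+C\|D_n\one_{T_n}\|_{L^{q/(q-2)}(\mu_n)} .
\]
The last norm tends to zero, because $\mu_n(T_n)\to0$ and $D_n$ is bounded in
$L^s(\mu_n)$ for every finite $s$. This proves \eqref{eq:trapped}.
\end{proof}

If there are no bad cells, then $V_n^*=\bigcup_iN_n^i=V_n$. With
Lemma~\ref{lem:lln}(ii), this proves Theorem~\ref{thm:compact} apart from the postponed
case.

\subsection{$\Gamma$-liminf inequality}

We first bound the energy inside one piece, and then prove \eqref{eq:G} and \eqref{eq:D}.

\begin{lemma}\label{lem:bulk}
Let $k=d_i$ and let $U$ be relatively open in $\M_i$. Then
\[
\liminf_ne(U\cap S^k,U\cap S^k)\ge\sigma_k\int_U|\nabla_\M F^i|^2\rho^2\dd\HH^k .
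\]
In particular $F^i\in H^1(\M_i)$.
\end{lemma}

\begin{proof}
Drop the index $i$ and fix $J\ge J_0$. Let $\mathcal J$ be the Jacobian of $\Phi$. Then
$\varrho=(\rho\circ\Phi)\mathcal J$ is the density of $\mu^k$ in the chart. Let $\varrho_n$ equal
$r_n\varrho$ on outer cells and $0$ elsewhere, so that $\varrho_n\to\varrho$ in $L^1$. Let $U'$ be
open and compactly contained in $\Phi^{-1}(U)\cap(0,1)^k$, and let $R$ be the Lipschitz
constant of $\Phi^{-1}$. Summing \eqref{eq:jensen} over outer cells gives, for large $n$,
\[
e(U\cap S^k,U\cap S^k)\ge\int_{U'}\int_{|\zeta|\le R}\omega_n\xi_n^2\dd\zeta\dd z ,
\]
where
\[
\xi_n=\frac{F_n(z+\eps\zeta)-F_n(z)}\eps,\qquad
\omega_n=\eta\Big(\frac{|\Phi(z+\eps\zeta)-\Phi(z)|}\eps+\theta\Big)\varrho_n(z)\varrho_n(z+\eps\zeta).
\]
Here $\theta=C2^{-J}$, with $C$ independent of $J$.

By Rademacher's theorem and continuity of translations in $L^1$, $\omega_n$ converges in
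measure to $\omega=\eta(|D\Phi(z)\zeta|+\theta)\varrho(z)^2$. By Lemma~\ref{lem:extension}, $\xi_n$
is bounded in $L^p$. It converges to $\xi=\nabla F(z)\cdot\zeta$ in distributions, and hence
weakly in $L^p$. For bounded $\psi$ we have
\[
\omega_n\xi_n^2\ge\min\{\omega_n,\omega\}\,(2\xi_n\psi-\psi^2),
\]
and the integral of the right side converges to $\iint\omega(2\xi\psi-\psi^2)$. Letting $\psi$
run through the truncations of $\xi$ gives $\liminf_n\iint\omega_n\xi_n^2\ge\iint\omega\xi^2$.

Now let $J\to\infty$ and let $U'$ increase. A linear change of variables gives
\[
\int\eta(|D\Phi\,\zeta|)\,|\nabla F\cdot\zeta|^2\dd\zeta=\sigma_k|\nabla_\M F|^2/\mathcal J ,
\]
and the claim follows from the area formula.
\end{proof}

For each pair $(i,j)$ and each $d_i$-admissible measure $\nu$ on $\M_i\cap\M_j$, consider
\eqref{eq:G} or \eqref{eq:D} with ``q.e.'' replaced by ``$\nu$-a.e.'' This defines a closed
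subspace of the separable space $\prod_iH^1(\M_i)$. By Lindel\"of's theorem, countably many
of these subspaces have the same intersection as all of them. We fix such a countable
family of measures. It suffices to verify the two conditions $\nu$-a.e.\ for $\nu$ in this
family.

For such a $\nu$, with $k=d_i$, let $\ell(Q)$ denote the side of a dyadic cube $Q$ of $\M_i$ and
put
\[
I(r)=\sum_{\ell(Q)\le r}\ell(Q)^{2-k}\nu(Q)^2 .
\]
The sum of $\ell(Q)^{2-k}$ over the cubes containing both $x$ and $y$ is at most
$CG_k(|x-y|)$. So $I(1)<\infty$, and $I(r)\to0$ as $r\to0$.

\begin{lemma}\label{lem:trace}
We have $F_n^i\to F^i$ in $\nu$-measure. If $d_j=d_i$, the same holds for $F_n^j$.
\end{lemma}

\begin{proof}
Drop the index $i$. Let $\nu_n$ be the restriction of $\nu$ to the regular points. Fix a
dyadic number $r$, and let $P_r$ denote averaging over dyadic cubes of side $r$. Telescoping
and the Poincar\'e inequality give
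\[
|F_n(x)-P_rF_n(x)|\le C\sum_{Q\ni x,\ h<\ell(Q)\le r}\ell(Q)^{1-k}\int_Q|\nabla_hF_n| .
\]
Integrate against $\nu_n$ and use \eqref{eq:weighted}. With
$\Xi=\sum_{h<\ell(Q)\le r}\ell(Q)^{1-k}\nu_n(Q)\one_Q$, we get
\[
\int|F_n-P_rF_n|\dd\nu_n\le C\int|\nabla_hF_n|\,\Xi\le C\Big(\int W\Xi^2\Big)^{1/2}.
\]
A cube $Q'$ with $\nu_n(Q')>0$ is regular, so $\int_{Q'}W\le C\ell(Q')^k$ by \eqref{eq:W}.
Expanding the square over pairs of nested cubes,
\[
\int W\Xi^2\le C\sum_{\ell(Q)\le r}\ell(Q)^{1-k}\nu(Q)\sum_{Q'\subset Q}\ell(Q')\nu(Q')\le CI(r).
\]
As $n\to\infty$, the mass of $\nu-\nu_n$ tends to zero by Lemma~\ref{lem:perc}(ii), and
$P_rF_n\to P_rF$ uniformly. As $r\to0$, we have $I(r)\to0$. Also $P_rF\to F$ q.e., and hence
$\nu$-a.e., because $F\in H^1$. These facts prove the lemma.
\end{proof}

\begin{proposition}[Liminf inequality]\label{prop:liminf}
The functions $F^i$ satisfy \eqref{eq:G} and \eqref{eq:D}, and the function $u$ in
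\eqref{eq:limit} satisfies $\E(u)\le\liminf_nE_n(u_n)$.
\end{proposition}

\begin{proof}
Let $l=d_j\le d_i=k$, and let $\nu$ on $\M_i\cap\M_j$ belong to the countable family. Let
$\nu_n'$ be its restriction to the points that lie in outer cells of both pieces. The mass
of $\nu-\nu_n'$ tends to zero. Below, $A$ and $B$ run through the outer cells of $\M_i$ and
$\M_j$. By \eqref{eq:touch} and Cauchy--Schwarz,
\begin{align*}
\int\big|F_n^i-\eps^{(k-l)/2}F_n^j\big|\dd\nu_n'
&\le C\sum_{A,B}\nu(A\cap B)\,\eps^{1-k/2}e(A,B)^{1/2}\\
&\le C\Big(\eps^{2-k}\sum_A\nu(A)^2\Big)^{1/2}E_n(u_n)^{1/2}\le CI(h)^{1/2}\to0 .
\end{align*}
If $l=k$, Lemma~\ref{lem:trace} gives $F^i=F^j$ $\nu$-a.e.

If $l<k$, note that each cell $B$ meets a bounded number of cells of $\M_i$, and that
$k-2l\ge2-k$. Hence
\[
\int\eps^{(k-l)/2}|F_n^j|\dd\nu
\le C\Big(\eps^{k-2l}\sum_B\nu(B)^2\Big)^{1/2}\|F_n^j\|_{L^2}\le CI(h)^{1/2}\to0 .
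\]
So $F^i=0$ $\nu$-a.e. This proves \eqref{eq:G} and \eqref{eq:D}.

It follows that $u/\sqrt\rho=\sqrt{\beta_{d_i}}F^i$ almost everywhere on each $\M_i$, and that
$\E(u)<\infty$. The sets $U_i$ are disjoint, so $E_n(u_n)\ge\sum_ie(U_i,U_i)$.
Lemma~\ref{lem:bulk} gives the inequality.
\end{proof}

To prove Theorem~\ref{thm:gamma}(i), pass to a subsequence that attains the lower limit,
which we may assume finite. Then \eqref{eq:bounded} holds. Since $\mu_n(V_n^*)\to1$, the
sequence $u_n\one_{V_n^*}$ has the same limit as $u_n$. Propositions~\ref{prop:compact} and
\ref{prop:liminf} now give the claim.

\subsection{$\Gamma$-limsup inequality}

By Lemma~\ref{lem:density}, each $\D^k$ has a countable dense set of compactly supported
Lipschitz functions on $\R^N$ that vanish near $\M^{<k}$. By a diagonal argument it
suffices to find recovery sequences for
\[
u=\sqrt\rho\,\sum_kf^k\one_{S^k},
\]
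with each $f^k$ in the corresponding set. Define on all of $V_n$
\[
u_n=\sum_ku_n^k,\qquad u_n^k=f^k\sqrt{\frac{\deg_n}{\beta_k\eps^k}} .
\]

Fix $k$. For large $n$, no edge joins the support of $f^k$ to $\M^{<k}$. Among the
remaining pairs of vertices, those outside $S^k\times S^k$ have an endpoint in a higher
stratum. Their total weight for the measure
$\eps^{-k}\eta_\eps(|x-y|)\dd\mu_n\dd\mu_n$ is at most $C\delta_n$. Using
$(\sqrt a-\sqrt b)^2\le|a-b|$, we obtain
\[
\big\|u_n^k-\sqrt\rho\,f^k\one_{S^k}\big\|_{L^2(\mu_n)}^2
\le C\|D_n-\beta\rho\|_{L^1(\mu_n)}+C\delta_n\to0 .
\]
Hence $u_n\to u$ in $TL^2$.

The degrees cancel in the energy:
\[
E_n(u_n^k)=\frac1{\beta_k\eps^{k+2}}\iint\eta_\eps(|x-y|)|f^k(x)-f^k(y)|^2\dd\mu_n\dd\mu_n .
\]
Since $f^k$ is Lipschitz, the pairs outside $S^k\times S^k$ contribute at most $C\delta_n$. By
Lemma~\ref{lem:lln}(iv), the pairs in $S^k\times S^k$ contribute in the limit the $k$-th term
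of $\E(u)$. Apply the triangle inequality separately on each set of pairs $S^k\times S^l$.
This gives $E_n(u_n)\to\E(u)$ and proves Theorem~\ref{thm:gamma}(ii).

\subsection{Sparse samples in dimension one}\label{sec:one}

Let $d=1$. The proof of the limsup inequality applies unchanged. For compactness and the
liminf inequality we may pass to subsequences, so we assume that all $n$ are sparse. Thus
$c\log n\le n\eps\le\log^2n$.

Parametrize a piece by $\mu$-measure and apply the law of the largest spacing \cite{Dev}.
By the choice of $t$, almost surely for large $n$ every subarc of length $t\eps$ contains a
vertex. So consecutive vertices of a piece are joined by short edges, and $V_n^*=V_n$.

Let $x,y$ be vertices of one piece at distance at most $C\eps\log n$, and let $Z$ be the set
of vertices of the subarc from $x$ to $y$. Then $Z$ has at most $\Lambda_n$ elements. Since
also $n\eps\le\Lambda_n$,
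\begin{equation}\label{eq:oned}
|w(x)-w(y)|^2\le\Lambda_n\,n^2\eps^3e(Z,Z)\le\Lambda_n\,\eps\,e(Z,Z).
\end{equation}

In the Poisson model a cell is bad with probability at most $n^{-2\gamma}$, for some
$\gamma\in(0,1/2)$. As in Lemma~\ref{lem:perc}(i), runs of bad cells have fewer than $\log n$
cells. By Chernoff's bound, the proportion of bad cells is at most $n^{-\gamma}$. Both
statements hold almost surely for large $n$.

Declare the good cells to be outer. On a run of bad cells, let $F_n^i$ take its value from
an adjacent good cell. Let $W$ be a sufficiently large power of $\log n$ on bad cells and
their neighbors, and $1$ elsewhere. Then \eqref{eq:touch} and \eqref{eq:oned} give
\eqref{eq:weighted}, and $\int W^2\le1+\Lambda_nn^{-\gamma}\le C$. The remaining parts of
Lemmas~\ref{lem:extension} and \ref{lem:bulk} follow as before.

Since $p>1=k$, we now have $F_n^i\to F^i$ uniformly. By \eqref{eq:oned}, $w-F^i\to0$
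uniformly on the vertices of $\M_i$. As $u_n=\sqrt{D_n}\,w$, Lemma~\ref{lem:lln}(iii) gives
$u_n\to u$ in $TL^2$.

It remains to prove \eqref{eq:G}. Fix $z$ in a countable dense subset of $\M_i\cap\M_j$.
Almost surely, each of the two pieces has a vertex within distance $o(\log n/n)$ of $z$. To
see this, apply Borel--Cantelli along $n=2^l$ to the balls of radius $\delta\log n/n$, for
each rational $\delta>0$, and use monotonicity in $n$. The two vertices are joined by a short
edge, so their values of $w$ differ by at most $(\Lambda_n\eps)^{1/2}$. Hence
$F^i(z)=F^j(z)$. By continuity this holds on all of $\M_i\cap\M_j$, and the proof concludes
as in Proposition~\ref{prop:liminf}.

\subsection{Necessity of the bandwidth condition}\label{sec:necessity}

We prove the converse in Theorem~\ref{thm:gamma}. Pass to a subsequence along which
$n\eps^d\to\lambda<\infty$. Choose a smooth function $f$ that equals $1$ on a ball $B$ centered
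in $S^d$ and is supported in a small ball disjoint from $\M^{<d}$. Then $u=\sqrt\rho\,f$
satisfies $0<\E(u)<\infty$.

\paragraph{Case 1, $\lambda=0$.}
The expected $\mu_n$-measure of the set of non-isolated vertices in the support of $f$ is at
most $Cn\eps^d$. Along a further subsequence, this measure tends to zero almost surely. The
restrictions of $u$ to the isolated vertices then converge to $u$ and have zero energy. So
the liminf inequality fails.

\paragraph{Case 2, $\lambda>0$.}
Consider the components of the graph of the form $\{x,y,z\}$ with
\[
y\in B,\qquad|x-y|\le\tfrac34\eps,\qquad|y-z|\le\tfrac34\eps,\qquad|x-z|>\eps .
\]
Let $nZ_n$ be their number. Suppose $X_1=y\in B$ is a point at which the blow-ups of $\mu^d$
converge, and let $\mathbf e$ be a unit tangent vector at $y$. Such a component occurs if each
of the balls $B(y\pm0.6\,\eps\mathbf e,\eps/20)$ contains exactly one vertex and $B(y,2\eps)$
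contains no further vertex except $y$. The probability of this tends to a positive limit.

By Fatou's lemma $\liminf\mathbb EZ_n>0$. Since $Z_n\le1$, we have $\limsup Z_n>0$ with positive
probability. By the Hewitt--Savage zero-one law this holds almost surely.

In such a component, $n\deg_n(x)\le2\eta(0)$ and $n\deg_n(y)\ge n\deg_n(x)+\eta(3/4)$. Thus
$\gamma_{xy}=\sqrt{\deg_n(x)/\deg_n(y)}\le1-c$. Suppose that $u_n\to u$ with $E_n(u_n)$ bounded.
Summing over these components,
\[
\frac1n\sum|u_n(x)-\gamma_{xy}u_n(y)|^2\le C\eps^2E_n(u_n)\to0 .
\]
On the other hand $\frac1n\sum|u_n(x)-u_n(y)|^2\to0$, as one sees by approximating $u$ with
continuous functions. So $\frac1n\sum u_n(y)^2\to0$. Since $\|u_n-u\|_{L^2(\mu_n)}\to0$ and
$u^2\ge\rho_{\min}$ on $B$, we get $Z_n\to0$, a contradiction. Hence $u$ has no recovery
sequence.\qed

\appendix
\section{Appendix}

\subsection{Standard facts}\label{app:standard}

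\paragraph{The $TL^2$ topology.}
Almost surely $\mu_n\to\mu$ weakly. Following \cite{GS16}, we say that $u_n\to u$ in $TL^2$ if
there are couplings $\gamma_n$ of $\mu$ and $\mu_n$ with
\[
\int\big(|x-y|^2+|u(x)-u_n(y)|^2\big)\dd\gamma_n(x,y)\to0 .
\]
This holds if and only if $\|u_n-\phi\|_{L^2(\mu_n)}\to\|u-\phi\|_{L^2(\mu)}$ for all continuous
$\phi$. The convergence is compatible with sums and inner products. It is preserved if $u_n$
is set to zero on sets of vanishing $\mu_n$-measure. By the strong law of large numbers, the
restrictions to $V_n$ of a fixed Borel function in $L^2(\mu)$ converge to it almost surely. We
use this only for countably many functions.

\paragraph{Functions constant on cells.}
Let $\bar F$ be the multilinear interpolant of the values of $F$ at the cell centers, after
reflecting $F$ across the faces of the cube. Then
\[
|\nabla\bar F|\le C|\nabla_hF|,\qquad|\bar F-F|\le h|\nabla_hF|,\qquad
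\|F\|_{L^s}\le C\|\bar F\|_{L^s}\quad(1\le s\le\infty).
\]
So the Poincar\'e inequality on dyadic cubes, the Sobolev inequality and the Rellich theorem
carry over to $F$, with $|\nabla_hF|$ in place of the gradient. In addition, on interior
subdomains, $\|F(\cdot+z)-F\|_{L^p}\le C(|z|+h)\|\nabla_hF\|_{L^p}$.

\paragraph{Capacity.}
We use the following facts from \cite[Chapters 2, 6 and 9]{AH}. They transfer from $\R^k$ to a
piece by reflection and the chart.
\begin{itemize}
\item A Borel set has zero $H^1$-capacity if and only if it is null for all measures with
bounded potential.
\item Quasi-every point is a Lebesgue point of a given $H^1$ function. A sequence that
converges in $H^1$ has a subsequence that converges q.e.
\item (Havin--Bagby, \cite[Theorem 9.1.3]{AH}.) An $H^1$ function that vanishes q.e.\ on a
closed set $K$ is an $H^1$-limit of Lipschitz functions that vanish near $K$.
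\end{itemize}

\subsection{Density of Lipschitz functions}

\begin{lemma}\label{lem:density}
Equip $\D^k$ with the norm $(\sum_{d_i=k}\|f_i\|_{H^1(\M_i)}^2)^{1/2}$. The Lipschitz functions on
$\R^N$ that vanish near $\M^{<k}$ are dense in $\D^k$.
\end{lemma}

\begin{proof}
For a finite family of pieces of dimension $k$, let $\mathcal G$ be the space of tuples
$(f_i)\in\prod_iH^1(\M_i)$ that satisfy \eqref{eq:G}. It is closed, and it is stable under
lattice operations.

\paragraph{Step 1, extension from one piece.}
We construct a bounded linear map $R_i:H^1(\M_i)\to\mathcal G$ with $(R_ig)_i=g$, whose range lies
in the closure of the Lipschitz functions. Extend $\Phi_i^{-1}$ to a Lipschitz map
$P:\R^N\to[0,1]^k$, and let $\delta(x)=\min\{1,\operatorname{dist}(x,\M_i)\}$. For
$g\in C^1([0,1]^k)$ put
\[
R_ig(x)=\int_{[0,1]^k}g\big((1-\delta(x))P(x)+\delta(x)z\big)\dd z .
\]
This function is Lipschitz and agrees with $g$ on $\M_i$. Its pointwise Lipschitz constant at
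$x$ is at most $C$ times the same integral with $|\nabla g|$ in place of $g$.

For $x\in\M$, the integral is a mean over a cube of side $\delta(x)$ whose image under $\Phi_i$
lies in $B(x,C\delta(x))$. The union of the pieces in the family is Ahlfors $k$-regular. On
this union, therefore,
\[
|R_ig|+|\nabla_\M R_ig|\le C\,\mathsf M\big[(|g|+|\nabla g|)\one_{\M_i}\big]\quad\text{a.e.},
\]
where $\mathsf M$ is its Hardy--Littlewood maximal operator. This operator is bounded on $L^2$
\cite[Chapter 2]{Hei}. So $R_i$ extends to $H^1(\M_i)$ by density.

\paragraph{Step 2, moving the support.}
Let $K$ be closed, and let $f\in\mathcal G$ vanish q.e.\ on $K$ in each piece. We claim that $f$
is a limit of elements of $\mathcal G$ that vanish near $K$. By the Havin--Bagby theorem, choose
$\phi_i\to f_i$ in $H^1(\M_i)$ with $\phi_i$ vanishing near $K$. Then
\[
\psi=\sum_i|R_i(f_i-\phi_i)|
\]
tends to zero in $\mathcal G$, and $\psi\ge|f|$ near $K$ on every piece. So
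$(f-\psi)^+-(-f-\psi)^+$ vanishes near $K$. It converges to $f$, because lattice operations are
continuous on $H^1$.

\paragraph{Step 3, induction on the number of pieces.}
We show that Lipschitz functions are dense in $\mathcal G$. For one piece this is clear. In
general, let $\M_i$ be one piece of the family and let $f\in\mathcal G$. By Step 1 it suffices to
approximate $f-R_if_i$. By \eqref{eq:G} this function vanishes q.e.\ on $\M_i$ in every piece. By
Step 2 we may replace it with a function $f'$ whose support is disjoint from $\M_i$.

By the induction hypothesis, $f'$ is a limit of Lipschitz functions on the other pieces.
Multiply these by a fixed Lipschitz cutoff that equals $1$ on the support of $f'$ and $0$ on
$\M_i$. The products converge to $f'$ in $\mathcal G$.

Finally let $f\in\D^k$. By Step 2 with $K=\M^{<k}$, we may assume that $f$ vanishes near
$\M^{<k}$. Approximate $f$ by Lipschitz functions, and multiply them by a fixed cutoff that
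equals $1$ on the support of $f$ and vanishes near $\M^{<k}$.
\end{proof}

\end{document}
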